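\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oG}{\overline{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp regularity of densities for multi-type CBI processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

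\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
Consider a continuous-state branching process with immigration (CBI process) $X$ having $d$ types.
We show that the regularity of the law of $X(t)$ is determined by the negative moments of $X(t)$.
If every type branches with lower scaling index larger than one, we obtain the exact order of anisotropic Besov regularity of the density, in every $L^p$ and in every coordinate direction.
Under a weaker power-type condition on the noise, which may be degenerate, the density is $C^\infty$ if and only if a Kalman rank condition holds and all negative moments are finite.
For the anisotropic stable JCIR process this becomes an explicit integral test.
We need no diffusion part, no density of the jump measures and no moments of the immigration.
\end{quote}

\section{Introduction}

A multi-type CBI process records the masses of $d$ populations which reproduce, give rise to one another and are fed from outside. These are the affine processes of \cite{DFS03} with values in $\R_+^d=[0,\infty)^d$, and they include standard models for interest rates, default intensities and volatility. Likelihood methods and density expansions for such models depend on the regularity of the transition densities, see \cite{FMS13}.

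We first fix the setting. Throughout, $(c,\beta,B,\nu,\mu)$ is an admissible tuple, which means the following.
\begin{enumerate}
\item[(i)] $c,\beta\in\R_+^d$, and $B=(b_{kj})$ is a real $d\times d$ matrix with $b_{kj}\ge0$ for $k\neq j$.
\item[(ii)] $\nu$ is a measure on $\R_+^d\setminus\{0\}$ with $\int(1\wedge|z|)\,\nu(dz)<\infty$.
\item[(iii)] $\mu_1,\dots,\mu_d$ are measures on $\R_+^d\setminus\{0\}$ with $\int\big(|z|\wedge|z|^2+\sum_{k\ne j}z_k\big)\mu_j(dz)<\infty$.
\end{enumerate}
Write $\C_+=\{w\in\C \mid \Re w\ge0\}$ and $u\cdot z=\sum_ju_jz_j$. The branching and immigration mechanisms are, for $u\in\C_+^d$,
\begin{align*}
\phi_j(u)&=c_ju_j^2-\sum_{k=1}^db_{kj}u_k+\int\big(e^{-u\cdot z}-1+u_j(1\wedge z_j)\big)\mu_j(dz),\\
\psi(u)&=\beta\cdot u+\int(1-e^{-u\cdot z})\,\nu(dz).
\end{align*}
By \cite[Theorem 2.7 and Lemma 9.2]{DFS03} there is a unique conservative Feller process $X$ on $\R_+^d$, with transition kernel $P_t(x,\cdot)$, such that
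\begin{equation}\label{affine}
\E_x\big[e^{-u\cdot X(t)}\big]=e^{-\Lambda_t(u)},\qquad
\Lambda_t(u)=x\cdot v_t(u)+\Phi_t(u),\qquad \Phi_t(u)=\int_0^t\psi(v_s(u))\,ds.
\end{equation}
Here $v_s(u)\in\C_+^d$ solves the generalized Riccati equation $\partial_sv_s=-\phi(v_s)$, $v_0=u$.

The differentiability of the density of $X(t)$ has been studied in two situations. For $d=1$, Chazal, Loeffen and Patie \cite{CLP18} gave a detailed analysis by spectral expansions, under Grey's condition and exponential moments. For general $d$ and $c_1,\dots,c_d>0$, Filipovi\'c, Mayerhofer and Schneider \cite{FMS13} obtained a $C^n$ density for $n<\min_j\beta_j/c_j-1$ when the jumps have finite variation. Friesen, Jin, Kremer and R\"udiger \cite{FJKR23} allowed general jumps and required $n<\min_j\beta_j/c_j-d$. Both papers also admit real-valued components, which we do not consider.

Much less is known for $d\ge2$ without diffusion. Friesen, Jin and R\"udiger \cite{FJR20} proved that a density exists away from the boundary and that, after multiplication by a weight, it has an unspecified small order of anisotropic Besov regularity in $L^1$. They assume a smoothing property of the noise, inequalities between its indices, and moment conditions. Friesen and Jin \cite{FJ20} deduced the strong Feller property for the anisotropic stable JCIR process. They proved that its density is smooth for $d=1$, and noted that their Fourier argument seems hard to extend to higher dimension.

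In this work we determine the regularity, with matching necessary and sufficient conditions. A density supported in $\R_+^d$ can be regular on $\R^d$ only if it is small near the boundary, that is, only if $X(t)$ has negative moments. We show that for a large class of parameters this is the only obstruction.

Two ideas come from earlier work. The first is that a solution of the Riccati equation with a large imaginary initial value quickly acquires a large real part \cite{FMS13,FJ20,FJKR23}. The second is to condition on the state shortly before time $t$ \cite{FP10,DF13,FJR20}. The main difficulty is that the $d$ coordinates react on different time scales and may cancel each other. We resolve it by using the submodularity of Laplace exponents to compare observations of $X$ at several times with a single observation at time $t$.

\section{Statement of the results}

From now on $t>0$ and the initial state $x\in\R_+^d$ are fixed, and we write $\E=\E_x$. Densities are regarded as functions on all of $\R^d$.

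\subsection{The anisotropic Besov spaces}

Let $p\in[1,\infty]$ and $\sigma=(\sigma_1,\dots,\sigma_d)\in(0,\infty)^d$. The space $B^{\sigma}_{p,\infty}(\R^d)$ consists of all $f\in L^p(\R^d)$ such that
\[
\sup_{0<|h|\le1}|h|^{-\sigma_k}\,\|\Delta^n_{he_k}f\|_{L^p}<\infty,\qquad k=1,\dots,d.
\]
Here $\Delta_hf=f(\cdot+h)-f$, and $n$ is any integer larger than $\max_k\sigma_k$, see \cite{T06}. The spaces used in \cite{FJR20} are those with $p=1$ and all $\sigma_k<1$. For $p=\infty$ we get the H\"older--Zygmund spaces. We compare these spaces with the negative moments
\[
\M_p(\sigma)=\sum_{k=1}^d\E\Big[X_k(t)^{-\sigma_k}\prod_{j=1}^dX_j(t)^{-(1-1/p)}\Big]\in(0,\infty],
\]
where the product equals $1$ if $p=1$. We write $\sigma'<\sigma$ if $0<\sigma_k'<\sigma_k$ for all $k$.

\subsection{Conditions on the noise}

The reproduction of type $j$ within its own type is described by
\[
\varphi_j(w)=c_jw^2+\int(e^{-wz_j}-1+wz_j)\,\mu_j(dz),\qquad w\in\C_+.
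\]
Our first condition says that its lower scaling index exceeds one. It does not restrict the immigration or the interaction between types.
\begin{enumerate}
\item[(S)] For each $j$ one has $\varphi_j\not\equiv0$ and $\liminf_{r\to\infty}\varphi_j(2r)/\varphi_j(r)>2$.
\end{enumerate}
The second condition concerns the total noise. Put $M=\nu+\mu_1+\dots+\mu_d$ and
\[
K(\xi)=\sum_{j=1}^dc_j\xi_j^2+\int\big(1-\cos(\xi\cdot z)\big)M(dz),\qquad\xi\in\R^d.
\]
\begin{enumerate}
\item[(N)] There are a linear subspace $H\subset\R^d$ and $\alpha>0$ such that $M(\R_+^d\setminus H)<\infty$, $e_j\in H$ whenever $c_j>0$, and $K(\xi)\ge|\xi|^\alpha$ for all sufficiently large $\xi\in H$.
\end{enumerate}
Let $U$ be the set of types of infinite variation, that is, of those $j$ for which $c_j>0$ or $\int(1\wedge z_j)\mu_j(dz)=\infty$. Let $D$ be the matrix obtained from $B$ by replacing $b_{jj}$ with $b_{jj}-\int(1\wedge z_j)\mu_j(dz)$ for each $j\notin U$. The Kalman rank condition is
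\begin{enumerate}
\item[(R)] $H+DH+\dots+D^{d-1}H=\R^d$.
\end{enumerate}
Rank conditions of this kind are familiar for Ornstein--Uhlenbeck processes with jumps, see \cite{PZ09,S11}.

\begin{Example}
(a) Condition (S) holds if, for each $j$, either $c_j>0$, or $\mu_j(\{z_j>h\})\asymp h^{-\alpha_j}$ as $h\downarrow0$ for some $\alpha_j\in(1,2)$. In the first case $\varphi_j(r)\sim c_jr^2$. In the second case $\varphi_j(r)\asymp r^{\alpha_j}\asymp\int(1-e^{-rz_j})^2\mu_j(dz)=\varphi_j(2r)-2\varphi_j(r)$. The measures $\mu_j$ may be purely atomic.

(b) Condition (A) of \cite{FJR20}, with arbitrary indices $\alpha_k>0$, implies (N) and (R) with $H=\R^d$. Indeed, it provides a L\'evy process with exponent $\Psi$, where $\Re\Psi\le2K$, whose densities $f_s$ satisfy $\|\Delta_{he_k}f_s\|_{L^1}\le C|h|s^{-1/\alpha_k}$ for small $s$. Hence $|\xi_k|e^{-2sK(\xi)}\le Cs^{-1/\alpha_k}$. The choice $s=(eC/|\xi_k|)^{\alpha_k}$ gives $2K(\xi)\ge(|\xi_k|/eC)^{\alpha_k}$ for large $|\xi_k|$.
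\end{Example}

\subsection{Regularity of densities for multi-type CBI processes}

We begin with the exact order of regularity.

\begin{Theorem}\label{TH1}
Assume (S), and let $p\in[1,\infty]$ and $\sigma\in(0,\infty)^d$.
\begin{enumerate}
\item[(a)] If $\M_p(\sigma)<\infty$, then $X(t)$ has a density which belongs to $B^{\sigma'}_{p,\infty}(\R^d)$ for all $\sigma'<\sigma$.
\item[(b)] If $X(t)$ has a density in $B^{\sigma}_{p,\infty}(\R^d)$, then $\M_p(\sigma')<\infty$ for all $\sigma'<\sigma$.
\item[(c)] The finiteness of $\M_p(\sigma)$ depends neither on $t$ nor on $x$.
\end{enumerate}
\end{Theorem}

For $p=1$ the statement is particularly simple. If the numbers $\sup\{s\ge 0\mid\E[X_k(t)^{-s}]<\infty\}$ are all positive, then the $k$-th of them is the order of $L^1$-regularity of the joint density in direction $e_k$.

Infinite differentiability can be characterized in much greater generality. The next result covers all processes treated in \cite{FJR20}, as well as degenerate noise.

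\begin{Theorem}\label{TH2}
Under (N) the following are equivalent.
\begin{enumerate}
\item[(i)] $X(t)$ has a density in $C^\infty(\R^d)$.
\item[(ii)] $\E[e^{i\xi\cdot X(t)}]=O(|\xi|^{-n})$ as $|\xi|\to\infty$, for every $n\in\N$.
\item[(iii)] Condition (R) holds, and $\E[X_j(t)^{-n}]<\infty$ for all $j$ and all $n\in\N$.
\end{enumerate}
If they hold for $x=0$, then they hold for all $x$, and $P_t(x,dy)=g_t(x,y)dy$ with $g_t\in C^\infty(\R_+^d\times\R^d)$.
\end{Theorem}

When every type has continuous immigration, both answers can be read off from the parameters.

\begin{Corollary}\label{COR}
Suppose that $\beta_1,\dots,\beta_d>0$, and put $\beta_k/0=\infty$.
\begin{enumerate}
\item[(a)] Assume (S). Then $X(t)$ has a density in $B^\sigma_{p,\infty}(\R^d)$ if $\sigma_k<\beta_k/c_k-1+1/p$ for all $k$. It has no such density if $\sigma_k>\beta_k/c_k-1+1/p$ for some $k$.
\item[(b)] Assume (N). Then $X(t)$ has a density in $C^\infty(\R^d)$ if and only if (R) holds and $c=0$.
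\end{enumerate}
\end{Corollary}

For $p=\infty$, part (a) extends the bound of \cite{FMS13} to arbitrary branching jumps and shows that it is optimal for every choice of the remaining parameters.

Finally we consider the anisotropic stable JCIR process of \cite{FJ20}. Here $c=0$, and $\mu_j$ is a positive multiple of $z_j^{-1-\alpha_j}dz_j$ on the $j$-th half-axis, where $\alpha_j\in(1,2)$. The parameters $\beta,B,\nu$ are arbitrary. Write $j\to i$ if $i\ne j$ and $b_{ij}>0$. Let $I_k$ consist of $k$ and of all types from which $k$ can be reached along arrows. For $j\in I_k$ define
\[
\gamma_{jk}=\max\Big\{\frac1{\alpha_{j_0}\cdots\alpha_{j_{n-1}}(\alpha_{j_n}-1)}\ \Big|\ n\ge0,\ \ j=j_0\to\dots\to j_n,\ \ j_n\in I_k\Big\}.
\]
The maximum exists because removing a cycle from a path increases its value.

\begin{Theorem}\label{TH3}
For the anisotropic stable JCIR process, $X(t)$ has a density in $C^\infty(\R^d)$ if and only if
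\begin{equation}\label{test}
\lim_{h\downarrow0}\frac1{\log(1/h)}\int_h^1\psi\Big(\sum_{j\in I_k}s^{-\gamma_{jk}}e_j\Big)ds=\infty,\qquad k=1,\dots,d.
\end{equation}
\end{Theorem}

Friesen and Jin assume that $\psi(re_k)\ge Cr^{\vartheta_k}$ for large $r$, with $\vartheta_k>\alpha_k-1$. This implies \eqref{test}, since $\gamma_{kk}\ge1/(\alpha_k-1)$. Their heat kernel is therefore smooth in every dimension.

\begin{Remark}
Theorem \ref{TH1} does not decide the endpoint $\sigma'=\sigma$. Also, all our results concern regularity up to and across the boundary. If $X(t)$ charges the boundary, they give no information about the part of the law in the open orthant.
\end{Remark}

\section{Main ingredients in the proofs}

The letter $C$ denotes positive constants, and $a\lesssim b$ means $a\le Cb$. Constants may depend on the admissible parameters, on $t$ and $x$, and on fixed auxiliary exponents. They never depend on the variables $\lambda,\xi,r,\rho$. Inequalities between vectors are componentwise, and $[u]=(|u_1|,\dots,|u_d|)$.

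\subsection{Laplace exponents}

By a Laplace exponent we mean a function $f(u)=h\cdot u+\int(1-e^{-u\cdot y})\Pi(dy)$ on $\C_+^n$, where $h\in\R_+^n$ and $\Pi$ is a measure on $\R_+^n$ which integrates $1\wedge|y|$. The following properties are read off from the integrand.
\begin{enumerate}
\item[(L1)] $f$ is nondecreasing on $\R_+^n$, and $f(\rho\lambda)\ge\rho f(\lambda)$ for $\rho\in[0,1]$ and $\lambda\in\R_+^n$.
\item[(L2)] For $\eta\in\R_+^n$, the increment $f(\lambda+\eta)-f(\lambda)$ is nonincreasing in $\lambda\in\R_+^n$. In particular $f$ is subadditive on $\R_+^n$.
\item[(L3)] $\Re f(u)\ge f(\Re u)$ and $|f(u)|\le3f([u])$ for $u\in\C_+^n$.
\end{enumerate}
The process $X$ is, in law, the sum of $m$ independent CBI processes with data $x/m$, $\beta/m$, $\nu/m$. Hence all its finite-dimensional laws are infinitely divisible, and (L1)--(L3) apply to their exponents. In particular they apply to $\Lambda_s$, to $\Phi_s$ and to the components $v_{s,j}$ of $v_s$. The Markov property gives
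\begin{equation}\label{flow}
\Lambda_t(u)=\Phi_s(u)+\Lambda_{t-s}(v_s(u)),\qquad0\le s\le t.
\end{equation}

\subsection{The generalized Riccati equation}

Put $z^{(j)}=z-z_je_j$ and $b_j=b_{jj}+\int(z_j-1)^+\mu_j(dz)$. The Riccati equation takes the form
\begin{equation}\label{ric}
\partial_sv_{s,j}=-\varphi_j(v_{s,j})+b_jv_{s,j}+G_j(v_s),
\end{equation}
where
\[
G_j(u)=\sum_{k\ne j}b_{kj}u_k+\int e^{-u_jz_j}\big(1-e^{-u\cdot z^{(j)}}\big)\mu_j(dz).
\]
Let $\oG_j$ be defined in the same way, but without the factor $e^{-u_jz_j}$. It is a Laplace exponent.

We record some elementary facts. On $(0,\infty)$ the ratio $\varphi_j(r)/r$ is nondecreasing, while $\varphi_j(r)/r^2$ is nonincreasing with limit $c_j$. Moreover $\mu_j(\{rz_j>1\})\le e\varphi_j(r)$. For $w\in\C_+$,
\begin{equation}\label{phi}
|\varphi_j(w)|\lesssim\varphi_j(|w|),\qquad\Re\big(\overline w\varphi_j(w)\big)\ge0,\qquad\Im w\cdot\Im\varphi_j(w)\ge0.
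\end{equation}
The first bound follows from $|e^{-y}-1+y|\lesssim|y|\wedge|y|^2$ on $\C_+$. The second follows from $\varphi_j(w)/w=c_jw+\int\int_0^{z_j}(1-e^{-wy})\,dy\,\mu_j(dz)$, and the third from $|\sin y|\le|y|$. Splitting the integral in $G_j$ at $\lambda_jz_j=1$ gives, for $\lambda\in\R_+^d$,
\begin{equation}\label{G1}
\max\big\{0,\ e^{-1}\oG_j(\lambda)-\varphi_j(\lambda_j)\big\}\le G_j(\lambda)\le\oG_j(\lambda).
\end{equation}
For $u\in\C_+^d$ and $s\le t$ we have
\begin{equation}\label{G2}
|G_j(u)|\le3\oG_j([u])\lesssim|u|,\qquad|\phi(u)|+|\psi(u)|\lesssim1+|u|^2,\qquad|v_s(u)|\lesssim|u|.
\end{equation}
The last bound follows from \eqref{ric} and Gronwall's lemma for real $u$, and then from (L3) for complex $u$.

\subsection{Structure of the work}

Section 4 bounds the dyadic blocks of $P_t(x,\cdot)$ by its Laplace transform, assuming (S). Section 5 bounds the characteristic function, assuming (N) and (R). These two sections are independent of each other. The results of Section 2 are deduced in Section 6 and illustrated in Section 7.

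\section{An estimate for the dyadic blocks}

Condition (S) is assumed throughout this section.

\subsection{Consequences of the scaling condition}

Estimates like (b) below are known for spectrally positive L\'evy processes, see \cite{L22}. Part (c) expresses that $v$ comes down from infinity, compare \cite{CM23}. We include the short proofs.

\begin{Lemma}\label{LS}
\begin{enumerate}
\item[(a)] There is $\gamma_0>0$ such that $\varphi_j(r)\gtrsim r^{1+\gamma_0}$ for $r\ge1$.
\item[(b)] There is $\delta_0>0$ such that $-\Re\varphi_j(a+ib)\ge\delta_0\varphi_j(|b|)$ whenever $|b|$ is large and $0\le a\le\delta_0|b|$.
\item[(c)] $\Lambda_s(\lambda)-\Phi_{s'}(\lambda)$ is bounded for $\lambda\in\R_+^d$ and $s,s'$ in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows by iterating (S).

(b) Put $h(r)=c_jr^2+r^2\int_{\{rz_j\le1\}}z_j^2\,\mu_j(dz)$. For large $r$ and all $L\ge1$, (S) gives
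\begin{align*}
L\varphi_j(r)\le\varphi_j(Lr)&\lesssim\varphi_j(2Lr)-2\varphi_j(Lr)\\
&=2c_jL^2r^2+\int(1-e^{-Lrz_j})^2\mu_j(dz)\le2L^2h(r)+e\varphi_j(r),
\end{align*}
with a constant independent of $L$. Fixing $L$ large, we get $h(r)\gtrsim\varphi_j(r)$. For $a\le\delta_0|b|\le|b|$ it follows that
\[
-\Re\varphi_j(a+ib)=c_jb^2+\int e^{-az_j}(1-\cos bz_j)\mu_j(dz)-\varphi_j(a)\ge(C^{-1}-\delta_0)\varphi_j(|b|),
\]
where $C$ does not depend on $\delta_0$. This proves (b).

(c) By (a) and \eqref{ric}, the function $y(s)=\sum_jv_{s,j}(\lambda)$ satisfies $y'\le-C^{-1}y^{1+\gamma_0}$ whenever $y$ exceeds a fixed level. Hence $|v_s(\lambda)|\lesssim1+s^{-1/\gamma_0}$ uniformly in $\lambda$. Now use \eqref{affine}.
\end{proof}

\subsection{Free and forced types}

We choose a small constant $\theta\in(0,\frac12)$ and then a large constant $r_0\ge2$. Let $\lambda\in[1,\infty)^d$. For each $j$ with $\lambda_j\ge r_0$ define the time scale
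\[
\tau_j=\theta\lambda_j/\varphi_j(\lambda_j).
\]
Lemma \ref{LS}(a) gives $\tau_j\lesssim r_0^{-\gamma_0}$. So we may assume that $\tau_j\le t/2$ and $e^{-\theta-|b_j|\tau_j}\ge\frac12$. Such a type $j$ is called \emph{free} if
\begin{equation}\label{free}
\int_0^{\tau_j}\oG_j(v_s(\lambda))\,ds\le\theta^2\lambda_j,
\end{equation}
and \emph{forced} otherwise. Let $J=J(\lambda)$ be the set of free types.

In a free type the imaginary initial value turns into a real part of the same size.

\begin{Lemma}\label{Lfree}
There is $\delta_1>0$ with the following property. If $j\in J$, and $\xi\in\R^d$ satisfies $[\xi]\le2\lambda$ and $|\xi_j|\ge\lambda_j/2$, then $\Re v_{\tau_j,j}(i\xi)\ge\delta_1\lambda_j$.
\end{Lemma}

\begin{proof}
The constants in this proof do not depend on $\theta$ or $r_0$. Let $s\le\tau_j$. By (L1) and (L3) we have $[v_s(i\xi)]\le6v_s(\lambda)$. By \eqref{ric}, \eqref{G1} and \eqref{free} we have $v_{s,j}(\lambda)\lesssim\lambda_j$. Consequently
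\[
|v_{s,j}(i\xi)|\lesssim\lambda_j,\qquad\int_0^{\tau_j}|G_j(v_s(i\xi))|\,ds\le18\theta^2\lambda_j.
\]
Inserting this into \eqref{ric} yields $|v_{s,j}(i\xi)-i\xi_j|\lesssim\tau_j\varphi_j(\lambda_j)+\theta^2\lambda_j\lesssim\theta\lambda_j$. For small $\theta$, the imaginary part of $v_{s,j}(i\xi)$ therefore has modulus at least $\lambda_j/4$, and its real part is at most $\delta_0\lambda_j/4$. Lemma \ref{LS}(b) then gives $-\Re\varphi_j(v_{s,j}(i\xi))\ge\delta_0\varphi_j(\lambda_j)/16$. Taking real parts in \eqref{ric}, we find
\[
\Re v_{\tau_j,j}(i\xi)\ge\big(\delta_0\theta/16-18\theta^2-C\tau_j\big)\lambda_j.
\]
The bracket is bounded below by a positive constant if $\theta$ is small and $r_0$ is large.
\end{proof}

A forced type receives a comparable input from types with larger $\lambda_k$. After relabelling we may suppose that $\lambda_1\ge\dots\ge\lambda_d$. Put $\lambda^{<j}=(\lambda_1,\dots,\lambda_{j-1},0,\dots,0)$.

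\begin{Lemma}\label{Lforced}
There is $\delta_2\in(0,1]$ with the following property. If $j$ is forced and $\rho\in(0,1]$, then $v_{s,j}(\rho\lambda^{<j})\ge\delta_2\rho\lambda_j$ for some $s\le\tau_j$.
\end{Lemma}

\begin{proof}
By (L2) and \eqref{G2}, $\oG_j(v_s(\lambda))\le\oG_j(v_s(\lambda^{<j}))+C\lambda_j$. Since \eqref{free} fails and $C\tau_j\le\theta^2/2$ for large $r_0$, (L1) gives
\[
\int_0^{\tau_j}\oG_j\big(v_s(\rho\lambda^{<j})\big)ds\ge\rho\int_0^{\tau_j}\oG_j\big(v_s(\lambda^{<j})\big)ds\ge\tfrac12\theta^2\rho\lambda_j.
\]
Suppose that $y(s)=v_{s,j}(\rho\lambda^{<j})$ stays below $\delta_2\rho\lambda_j$ on $[0,\tau_j]$. Then $\varphi_j(y)\le\delta_2\rho\varphi_j(\lambda_j)$ there. Integrating \eqref{ric} and using \eqref{G1}, we obtain
\[
\delta_2\rho\lambda_j\ge y(\tau_j)\ge\frac{\theta^2}{2e}\rho\lambda_j-(2\theta+|b_j|\tau_j)\,\delta_2\rho\lambda_j.
\]
This is impossible for small $\delta_2$.
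\end{proof}

\subsection{Synchronization}

Consider random variables $A=\sum_i\eta^i\cdot X(t-s_i)$ given by finite sums with $\eta^i\in\R_+^d$ and $s_i\in[0,t]$. Put $\ell(A)=-\log\E[e^{-A}]$, and write $A\succeq A_0$ if $A-A_0$ is again of this form. Properties (L1) and (L2) apply to $\ell$. The next lemma shows that, once $A$ controls type $j$ shortly before time $t$, a small observation of this type at time $t$ can be added at little cost.

\begin{Lemma}\label{Lsync}
Let $\lambda_j\ge r_0$, $s\in[0,\tau_j]$ and $0<\kappa_0\le\lambda_j$. Suppose that $A\succeq A_0$, where either
\begin{enumerate}
\item[(i)] $A_0=\kappa_0X_j(t-s)$, or
\item[(ii)] $A_0=\eta\cdot X(t)$ with $\eta\in\R_+^d$ and $v_s(\eta)\ge\kappa_0e_j$.
\end{enumerate}
Then, for every $n\in\N$,
\[
\ell\big(A+3^{-n}\kappa_0X_j(t)\big)\le(1+1/n)\,\ell(A)+C,
\]
where $C$ does not depend on $A$, $s$, $\kappa_0$ or $n$.
\end{Lemma}

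\begin{proof}
Write $\Lambda=\Lambda_{t-s}$. In both cases $\ell(A)\ge\ell(A_0)\ge\Lambda(\kappa_0e_j)$. Let $0<\kappa\le\kappa_0$ and $w=v_s(\kappa e_j)$. We claim that
\begin{equation}\label{inc}
\ell(A_0+\kappa X_j(t))-\ell(A_0)\le\Phi_s(\kappa e_j)+\Lambda(\kappa e_j+w)-\Lambda(\kappa e_j).
\end{equation}
In case (i), the Markov property shows that the left side equals $\Phi_s(\kappa e_j)+\Lambda(\kappa_0e_j+w)-\Lambda(\kappa_0e_j)$. In case (ii), by \eqref{flow} and the subadditivity of $\Phi_s$ and $v_s$, it is at most $\Phi_s(\kappa e_j)+\Lambda(v_s(\eta)+w)-\Lambda(v_s(\eta))$. In either case \eqref{inc} follows from (L2).

By \eqref{flow} and Lemma \ref{LS}(c),
\[
\Phi_s(\kappa e_j)=\Lambda_t(\kappa e_j)-\Lambda(w)\le\Lambda(\kappa e_j)-\Lambda(w)+C.
\]
So the right side of \eqref{inc} is at most $\Lambda(\kappa e_j+w)-\Lambda(w)+C$. The $j$-th component $y$ of $v_\cdot(\kappa e_j)$ satisfies $y'\ge-(\theta/\tau_j+|b_j|)y$ whenever $y\le\lambda_j$. Hence $w\ge\frac12\kappa e_j$. Using (L2) once for $\ell$ and once for $\Lambda$, we arrive at
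\[
\ell(A+\kappa X_j(t))-\ell(A)\le\Lambda(\tfrac32\kappa e_j)-\Lambda(\tfrac12\kappa e_j)+C.
\]
Take $\kappa=2\cdot3^{-i}\kappa_0$ for $i=1,\dots,n$. The $n$ differences on the right telescope, and their sum is at most $\Lambda(\kappa_0e_j)\le\ell(A)$. One of them is thus at most $\ell(A)/n$. The assertion follows from the monotonicity of $\ell$.
\end{proof}

\begin{Proposition}\label{Psync}
For each $\e\in(0,1)$ there is $\delta>0$ such that, for all $\lambda\in[1,\infty)^d$ and $\rho\in(0,1]$,
\[
\E\Big[\exp\Big(-\rho\sum_{j\in J}\lambda_jX_j(t-\tau_j)\Big)\Big]\lesssim e^{-(1-\e)\Lambda_t(\delta\rho\lambda)}.
\]
\end{Proposition}

\begin{proof}
Order the coordinates as in Lemma \ref{Lforced}, and choose $n$ with $(1+1/n)^{-d}\ge1-\e$. Put $\rho_j=(3^{-n}\delta_2)^j\rho$ and
\[
A^0=\rho\sum_{j\in J}\lambda_jX_j(t-\tau_j),\qquad A^j=A^{j-1}+\rho_j\lambda_jX_j(t),\quad j=1,\dots,d.
\]
We claim that $\ell(A^j)\le(1+1/n)\ell(A^{j-1})+C$. If $\lambda_j<r_0$, this follows from subadditivity. Otherwise we apply Lemma \ref{Lsync} to $A^{j-1}$ with $\kappa_0=\delta_2\rho_{j-1}\lambda_j$. If $j$ is free, case (i) applies with $s=\tau_j$. If $j$ is forced, Lemma \ref{Lforced} shows that case (ii) applies with $\eta=\rho_{j-1}\lambda^{<j}$. This proves the claim. It follows that
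\[
\Lambda_t(\rho_d\lambda)\le\ell(A^d)\le(1+1/n)^d\ell(A^0)+C,
\]
which is the assertion with $\delta=(3^{-n}\delta_2)^d$.
\end{proof}

\subsection{Main estimate}

Let $\D=\{1,2,4,\dots\}$. Take $\chi_1\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\chi_r=\chi_1(\cdot/r)-\chi_1(2\cdot/r)$ for $r\in\D\setminus\{1\}$. For $\lambda\in\D^d$ let $k_\lambda$ be the function with Fourier transform $\prod_j\chi_{\lambda_j}(\xi_j)$. These transforms sum to $1$, and $\int(1+|y|)|k_\lambda(y)|dy\lesssim1$.

\begin{Proposition}\label{Pmain}
For all $\e\in(0,1)$ and $N\in\N$ there is $\delta>0$ such that
\[
\|k_\lambda*P_t(x,\cdot)\|_{L^1}\lesssim|\lambda|^{-N}+\exp\Big(-(1-\e)\,\Lambda_t\Big(\frac{\delta\lambda}{\log(2+|\lambda|)}\Big)\Big),\qquad\lambda\in\D^d.
\]
\end{Proposition}

\begin{proof}
Let $L\ge1$ be a large constant and put $\rho=1/(L\log(2+|\lambda|))$. For $j\in J$ let $h_j=1/(\rho\lambda_j)$. We first show that
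\begin{equation}\label{far}
\|k_\lambda*P_{\tau_j}(y,\cdot)\|_{L^1}\lesssim|\lambda|^{-N}\qquad\text{uniformly in }y\in\R_+^d\text{ with }y_j\ge h_j.
\end{equation}
Let $Q$ be the probability measure with Laplace exponent $h_jv_{\tau_j,j}$. By \eqref{affine}, $P_{\tau_j}(y,\cdot)$ is the convolution of $Q$ with a probability measure. So it suffices to estimate $f=k_\lambda*Q$. Lemma \ref{Lfree} and Fourier inversion give $\|f\|_\infty\lesssim|\lambda|^{d-\delta_1L}$. By the last bound in \eqref{G2}, the first moment of $Q$ is at most $Ch_j$, so that $\int|y||f(y)|dy\lesssim L|\lambda|$. Splitting $\R^d$ at the radius $R=|\lambda|^{N+1}$, we get
\[
\|f\|_{L^1}\lesssim R^d|\lambda|^{d-\delta_1L}+L|\lambda|/R.
\]
This proves \eqref{far} once $L$ is fixed large enough.

Now inspect the free types in the order of increasing $t-\tau_j$, breaking ties by the index. Let $\Omega_j$ be the event that $j$ is the first one with $X_j(t-\tau_j)\ge h_j$, and let $\Omega_0$ be the event that there is none. The event $\Omega_j$ is determined at time $t-\tau_j$. By the Markov property, the law of $X(t)$ restricted to $\Omega_j$ is a mixture of the measures in \eqref{far}. Therefore
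\[
\|k_\lambda*P_t(x,\cdot)\|_{L^1}\lesssim|\lambda|^{-N}+\P[\Omega_0]\le|\lambda|^{-N}+e^d\,\E\Big[\exp\Big(-\rho\sum_{j\in J}\lambda_jX_j(t-\tau_j)\Big)\Big].
\]
Proposition \ref{Psync} completes the proof.
\end{proof}

\section{An estimate for the characteristic function}

In this section we assume (N), and we may take $\alpha\le1$. Let $\pi$ be the orthogonal projection onto $H$, extended linearly to $\C^d$. Since $\xi\cdot z=\pi\xi\cdot z$ for $z\in H$, condition (N) gives
\begin{equation}\label{Klow}
K(\xi)\ge|\pi\xi|^\alpha-C,\qquad\xi\in\R^d.
\end{equation}

\subsection{The linear part of the Riccati equation}

\begin{Lemma}\label{Llin}
One has $e_j\in H$ for all $j\in U$. Moreover, uniformly in $u\in\C_+^d$,
\begin{equation}\label{lin}
-\phi_j(u)=(D^\top u)_j-\1_U(j)\varphi_j(u_j)+O(1+|\pi u|).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $e_j\notin H$. Then $c_j=0$, and there is $\zeta\in H^\perp$ with $\zeta_j=1$. For $z\in H$ we get $z_j\le|\zeta||z^{(j)}|$. Since $\mu_j$ integrates $|z^{(j)}|$ and is finite outside $H$, it follows that $j\notin U$.

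If $j\notin U$, then $\mu_j$ integrates $|z|$, and the remainder in \eqref{lin} equals $\int(1-e^{-u\cdot z})\mu_j(dz)$. If $j\in U$, the remainder is a constant multiple of $u_j$ plus the integral in $G_j(u)$. In this case $|u_j|\le|\pi u|$, and $z\in H$ implies $z^{(j)}\in H$. In both cases the part of the integral over $H$ is $O(|\pi u|)$, and the rest is bounded.
\end{proof}

\subsection{Main estimate}

In Step 4 below the motion of the frequency averages out the oscillations of the cosine. Bodnarchuk and Kulik \cite{BK09} used this effect for Ornstein--Uhlenbeck processes.

\begin{Proposition}\label{Pfourier}
Assume (N) and (R), and put $\eta=\alpha/(20d)$. Then
\[
\big|\E[e^{-i\xi\cdot X(t)}]\big|\lesssim e^{-|\xi|^\eta}+\max_j\E\big[\exp\big(-|\xi|^{\eta/2}X_j(t)\big)\big],\qquad\xi\in\R^d.
\]
\end{Proposition}

\begin{proof}
We may assume that $r=|\xi|$ is large. Put $\tau=r^{-\eta}$ and write $v_s=v_s(i\xi)=a(s)+i\xi(s)$. Recall that $|v_s|\lesssim r$.

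If $\Re\Phi_\tau(i\xi)\ge r^\eta$, the assertion follows from \eqref{flow}. Suppose next that $|a(s)|\ge r^\eta$ for some $s\le\tau$. Then $a(s)\ge r^{\eta/2}e_j$ for some $j$. By \eqref{G2}, the time derivative of $\Lambda_\cdot(r^{\eta/2}e_j)$ is $O(r^\eta)$. So \eqref{flow} and (L3) give
\[
\Re\Lambda_t(i\xi)\ge\Lambda_{t-s}(r^{\eta/2}e_j)\ge\Lambda_t(r^{\eta/2}e_j)-C,
\]
and the assertion follows again. It remains to show that, for large $r$, we cannot have
\begin{equation}\label{contra}
\Re\Phi_\tau(i\xi)<r^\eta\qquad\text{and}\qquad|a(s)|<r^\eta\quad\text{for all }s\le\tau.
\end{equation}
Assume \eqref{contra}, and put $\kappa=\alpha/5$ and $\varrho=r^{1/4}$.

\medskip
\emph{Step 1: the noise is small along the trajectory.} Taking real parts, we have
\begin{align*}
a_j'+\phi_j(a)&=c_j\xi_j(s)^2+\int e^{-a\cdot z}\big(1-\cos(\xi(s)\cdot z)\big)\mu_j(dz),\\
\Re\psi(v_s)&\ge\int e^{-a\cdot z}\big(1-\cos(\xi(s)\cdot z)\big)\nu(dz).
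\end{align*}
Here $|\phi(a)|\lesssim r^{2\eta}$, and $e^{-a\cdot z}\ge e^{-1}$ for $|z|\le r^{-\eta}$. Also $M(\{|z|>r^{-\eta}\})\lesssim r^{2\eta}$. Summing and integrating over $[0,\tau]$, we obtain
\begin{equation}\label{Kint}
\int_0^\tau K(\xi(s))\,ds\lesssim r^\eta.
\end{equation}
By \eqref{Klow}, the set $E=\{s\le\tau\mid|\pi\xi(s)|\ge\varrho\}$ has Lebesgue measure $|E|\lesssim r^{\eta-\alpha/4}\le r^{-\kappa}$.

Choose $j$ with $|\xi_j(0)|\ge r/\sqrt d$. We treat the cases $j\notin U$ and $j\in U$ separately.

\medskip
\emph{Step 2: the case $j\notin U$.} Define $\zeta_k=\xi_k(\cdot)$ for $k\notin U$, and $\zeta_k=(-\varrho)\vee\xi_k(\cdot)\wedge\varrho$ for $k\in U$. Then $\zeta$ is Lipschitz in $s$, and $|\zeta(0)|\ge r/\sqrt d$. Outside $E$ we have $\zeta(s)=\xi(s)$ and $|\pi v_s|\le2\varrho$. There \eqref{lin} gives $|\zeta'-D^\top\zeta|\lesssim\varrho^2$. Almost everywhere on $E$ we have $|\zeta'-D^\top\zeta|\lesssim r$, because for $k\in U$ either $\zeta_k'=0$ or $|v_{s,k}|\le2\varrho$. It follows that
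\[
\sup_{s\le\tau}|\zeta(s)-e^{sD^\top}\zeta(0)|\lesssim\varrho^2+r|E|\lesssim r^{1-\kappa},\qquad\int_0^\tau|\pi\zeta(s)|\,ds\lesssim\varrho+r|E|\lesssim r^{1-\kappa}.
\]
Hence $\int_0^\tau|\pi e^{sD^\top}\zeta(0)|ds\lesssim r^{1-\kappa}$.

On the other hand, (R) says that $y\mapsto\sum_{k<d}|\pi(D^\top)^ky|$ is a norm on $\R^d$. Taylor's formula and the equivalence of norms on polynomials of degree less than $d$ give, for small $\tau$,
\[
\int_0^\tau|\pi e^{sD^\top}y|\,ds\ge C^{-1}\sum_{k<d}\tau^{k+1}|\pi(D^\top)^ky|-C\tau^{d+1}|y|\gtrsim\tau^d|y|.
\]
Thus $r^{1-d\eta}\lesssim r^{1-\kappa}$, which is false for large $r$ because $d\eta<\kappa$.

\medskip
\emph{Step 3: the case $j\in U$, preliminaries.} Let $T$ be the first time at which $\xi_j(s)=\xi_j(0)/2$. Since $e_j\in H$, all times $s\le T\wedge\tau$ lie in $E$. As $|E|\lesssim r^{-\kappa}$ and $\eta<\kappa$, we get $T\lesssim r^{-\kappa}$ and $T<\tau$. Put $m=\varphi_j(r)/r$. By \eqref{ric} and \eqref{phi}, $|\xi_j'|\lesssim r(m+1)$. Hence $T(m+1)\gtrsim1$, and so
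\begin{equation}\label{m}
m\gtrsim r^\kappa,\qquad|\xi_j'|\lesssim rm,\qquad T\gtrsim1/m\gtrsim1/r.
\end{equation}
If $c_j>0$, then $\int_0^TK(\xi(s))ds\gtrsim Tr^2\gtrsim r$, contrary to \eqref{Kint}. We may thus assume that $c_j=0$.

We also need a bound on the variation of the other coordinates. For every $k$ we have $\xi_k'=-\Im\varphi_k(v_{s,k})+O(r)$. By the sign condition in \eqref{phi}, $\frac{d}{ds}|\xi_k|\le-|\Im\varphi_k(v_{s,k})|+Cr$ almost everywhere. Integrating this gives
\begin{equation}\label{var}
\int_0^T|\xi_k'(s)|\,ds\lesssim r,\qquad k=1,\dots,d.
\end{equation}

\medskip
\emph{Step 4: the case $j\in U$, conclusion.} For small $\e\in(0,1)$ let $Z=\{z\mid0<|z|\le1,\ |z^{(j)}|\le\e z_j\}$. Fix $z\in Z$, and put $y=rz_j$ and $h(s)=\xi(s)\cdot z$. Then $|h|\lesssim y$ and $|h(T)-h(0)|\gtrsim y$. The integral of $1-\cos$ over any interval of length $l$ is at least a constant times $l\wedge l^3$. Together with \eqref{m} and \eqref{var} this yields
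\[
y(1\wedge y^2)\lesssim\int_0^T(1-\cos h)\,|h'|\,ds\lesssim my\int_0^T(1-\cos h)\,ds+\e y(1\wedge y^2).
\]
The constants do not depend on $z$ or on small $\e$. We fix $\e$ so small that the last term can be absorbed on the left. Integration over $Z$ then gives
\[
\int_0^TK(\xi(s))\,ds\gtrsim\frac1m\int_Z(1\wedge r^2z_j^2)\,\mu_j(dz).
\]
Since $c_j=0$, we have $m\le\int z_j(1\wedge rz_j)\mu_j(dz)$. The complement of $Z$ contributes at most a constant to this integral, by admissibility. As $m$ is large, the Cauchy--Schwarz inequality gives
\[
m^2\lesssim\int_Zz_j^2\,\mu_j(dz)\int_Z(1\wedge r^2z_j^2)\,\mu_j(dz)\lesssim\int_Z(1\wedge r^2z_j^2)\,\mu_j(dz).
\]
Therefore $\int_0^TK(\xi(s))ds\gtrsim m\gtrsim r^\kappa$. This contradicts \eqref{Kint} and completes the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{TH1}}

Put $q=1-1/p$, and for $\lambda\in(0,\infty)^d$ let
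\[
\omega(\lambda)=\min_k\lambda_k^{-\sigma_k}\prod_j\lambda_j^{-q}.
\]
For $\sigma'<\sigma$ there is $\e_0>0$ such that
\begin{equation}\label{gap}
\lambda_k^{\sigma_k'}\,\omega(\lambda)\prod_j\lambda_j^q\le\big(\min_i\lambda_i^{-\sigma_i}\big)^{1-\sigma_k'/\sigma_k}\lesssim|\lambda|^{-\e_0},\qquad\lambda\in\D^d,\ \ k=1,\dots,d.
\end{equation}
Every negative power of $|\lambda|$ is summable over $\D^d$.

(a) Since $e^{-y}\lesssim y^{-\gamma}$ for each $\gamma\ge0$, the assumption $\M_p(\sigma)<\infty$ implies
\begin{equation}\label{lap}
e^{-\Lambda_t(\lambda)}\lesssim\omega(\lambda),\qquad\lambda\in(0,\infty)^d.
\end{equation}
We have $\omega(\rho\lambda)\le\rho^{-C}\omega(\lambda)$ for $\rho\le1$, and $\omega(\lambda)\ge|\lambda|^{-C}$ on $\D^d$. So Proposition \ref{Pmain} shows that the blocks $g_\lambda=k_\lambda*P_t(x,\cdot)$ satisfy
\[
\|g_\lambda\|_{L^1}\lesssim|\lambda|^\e\omega(\lambda)\qquad\text{for every }\e>0.
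\]
The Fourier transform of $g_\lambda$ is supported in $\{[\xi]\le2\lambda\}$. Bernstein's inequalities therefore give
\[
\|g_\lambda\|_{L^p}\lesssim\|g_\lambda\|_{L^1}\prod_j\lambda_j^q,\qquad
\|\Delta^n_{he_k}g_\lambda\|_{L^p}\lesssim(1\wedge|h|\lambda_k)^n\|g_\lambda\|_{L^p}\le(|h|\lambda_k)^{\sigma_k'}\|g_\lambda\|_{L^p}
\]
for $n>\sigma_k'$. Take $\e<\e_0$. By \eqref{gap}, the series $\sum_\lambda g_\lambda$ converges in $L^1\cap L^p$, and its sum $g$ belongs to $B^{\sigma'}_{p,\infty}(\R^d)$. Comparing Fourier transforms shows that $g$ is the density of $X(t)$.

(b) Let $g\in B^\sigma_{p,\infty}(\R^d)$ be the density. It vanishes outside $\R_+^d$, so $|g|=|\Delta^n_{-he_k}g|$ almost everywhere on $\{y_k<h\}$. Hence $\|g\1_{\{y_k<h\}}\|_{L^p}\lesssim h^{\sigma_k}$ for all $h>0$. H\"older's inequality gives
\[
\P[X(t)\le y]\lesssim y_k^{\sigma_k}\prod_jy_j^q,\qquad y\in(0,\infty)^d,\ \ k=1,\dots,d.
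\]
Integrating against $\prod_j\lambda_je^{-\lambda_jy_j}dy$ yields \eqref{lap}.

For $\gamma\in\R_+^d$ and $y\in\R_+^d$, a dyadic decomposition gives
\[
\prod_jy_j^{-\gamma_j}\lesssim\sum_{\lambda\in\D^d}\exp\Big(-\sum_{j:\,\lambda_j>1}\lambda_jy_j\Big)\prod_j\lambda_j^{\gamma_j}.
\]
By (L2), omitting the coordinates with $\lambda_j=1$ changes $\Lambda_t(\lambda)$ by a bounded amount. Thus
\begin{equation}\label{mom}
\E\Big[\prod_jX_j(t)^{-\gamma_j}\Big]\lesssim\sum_{\lambda\in\D^d}e^{-\Lambda_t(\lambda)}\prod_j\lambda_j^{\gamma_j}.
\end{equation}
Now \eqref{lap} and \eqref{gap} give $\M_p(\sigma')<\infty$.

(c) By the formula $\Gamma(\gamma)y^{-\gamma}=\int_0^\infty r^{\gamma-1}e^{-ry}dr$, the quantity $\M_p(\sigma)$ is the integral of $e^{-\Lambda_t}$ against a positive measure which does not depend on $t$ or $x$. The claim follows from Lemma \ref{LS}(c). \qed

\subsection{Proof of Theorem \ref{TH2}}

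The moment condition in (iii) is equivalent to
\begin{equation}\label{superlog}
\Lambda_t(re_j)/\log r\longrightarrow\infty\quad\text{as }r\to\infty,\qquad j=1,\dots,d.
\end{equation}
So (iii) implies (ii) by Proposition \ref{Pfourier}, and (ii) implies (i) by Fourier inversion.

Assume (i). The density vanishes to infinite order on $\{y_j=0\}$. Hence, for all $R$ and $n$,
\[
\P\big[X_j(t)\le h,\ X(t)\in[0,R]^d\big]\lesssim h^n.
\]
In law, $X(t)$ is a constant vector plus the sum of the points of a Poisson process on $\R_+^d$. By the Harris--FKG inequality \cite[Theorem 20.4]{LP18}, two decreasing events of a Poisson process are nonnegatively correlated. Choosing $R$ with $\P[X(t)\in[0,R]^d]>0$, we get $\P[X_j(t)\le h]\lesssim h^n$. So all negative moments are finite.

Suppose that (R) fails. Then $W=(H+DH+\dots+D^{d-1}H)^\perp$ is a nonzero subspace of $H^\perp$ which is invariant under $D^\top$. For $\xi\in W$ put $w(s)=v_s(i\xi)-ie^{sD^\top}\xi$. Then $\pi w=\pi v_s(i\xi)$, and $w_j=v_{s,j}(i\xi)$ for $j\in U$. Lemma \ref{Llin} gives
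\[
w_j'=(D^\top w)_j-\1_U(j)\varphi_j(w_j)+O(1+|w|),\qquad w(0)=0.
\]
By \eqref{phi}, $(|w|^2)'\lesssim1+|w|^2$. So $w$ is bounded on $[0,t]$, uniformly in $\xi\in W$. The same is then true for $\Re v_s(i\xi)$ and $\pi v_s(i\xi)$, and hence for $\Re\psi(v_s(i\xi))$, because $\nu$ is finite outside $H$. Thus $\Re\Lambda_t(i\xi)$ is bounded on $W$. By the Riemann--Lebesgue lemma $X(t)$ has no density, contrary to (i). This proves that (i) implies (iii).

Finally, each derivative of order $n$ of $e^{-\Lambda_t(i\xi)}$ with respect to $x$ is bounded by $C|\xi|^n|e^{-\Phi_t(i\xi)}|$. If (ii) holds for $x=0$, we may therefore differentiate the inversion formula in $x$ and $y$ arbitrarily often. \qed

\subsection{Proof of Corollary \ref{COR}}

We first bound the Laplace exponent from below. Let $c'>c_j$, and choose $R$ such that $\varphi_j(y)+|b_j|y\le c'y^2$ for $y\ge R$. If $\lambda_j\ge2R$, then \eqref{ric} and $G_j\ge0$ give $v_{s,j}(\lambda)\ge(c's+1/\lambda_j)^{-1}$ for $s\le1/(2c'R)$. Since $\psi(v)\ge\beta\cdot v$, integration yields
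\begin{equation}\label{low}
\Phi_t(\lambda)\ge\sum_j\gamma_j\log(1+\lambda_j)-C\qquad\text{whenever }0\le\gamma_j<\beta_j/c_j\text{ for all }j.
\end{equation}
By \eqref{mom}, $\E[\prod_jX_j(t)^{-\gamma_j}]<\infty$ for all such $\gamma$. The sufficiency statements in (a) and (b) now follow from Theorems \ref{TH1} and \ref{TH2}.

For the converse let $c_k>0$, and put
\[
y(s)=v_{s,k}(re_k),\qquad\bar y(s)=\sum_{j\ne k}v_{s,j}(re_k),\qquad I(s)=\int_0^sy(s')\,ds'.
\]
From $\bar y'\lesssim y+\bar y$ and $\bar y(0)=0$ we get $\bar y\lesssim I$ on $[0,t]$. Hence $y'\le-c_ky^2+Cy+CI$, and therefore $(\log(1+y))'\le-c_ky+C+CI$. Integration and Gronwall's lemma give
\[
I(s)\le e^{Cs}\big(c_k^{-1}\log(1+r)+C\big),\qquad s\le t.
\]
Moreover $y(t)\lesssim y(s)+I(t)$ for all $s\le t$, and averaging over $s$ gives $y(t)\lesssim I(t)$. Thus $\Lambda_t(re_k)\lesssim\log r$ for large $r$. So \eqref{superlog} fails, and (b) follows from Theorem \ref{TH2}.

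For (a) we use that $\psi(v)\le\beta\cdot v+\e|v|+C_\e$ for each $\e\in(0,1)$. This gives
\[
\Phi_s(re_k)\le(\beta_k+\e+Cs)\,I(s)+C_\e,\qquad s\le t.
\]
By Lemma \ref{LS}(c), $\Lambda_t-\Phi_s$ is bounded for each fixed $s>0$. Letting $r\to\infty$ and then $s,\e\to0$, we obtain $\limsup_{r\to\infty}\Lambda_t(re_k)/\log r\le\beta_k/c_k$. If there is a density in $B^\sigma_{p,\infty}(\R^d)$, then \eqref{lap} holds. Applied to $\lambda=re_k+(1,\dots,1)$ and combined with (L2), it gives $\Lambda_t(re_k)\ge(\sigma_k+1-1/p)\log r-C$. Hence $\sigma_k\le\beta_k/c_k-1+1/p$. \qed

\subsection{Proof of Theorem \ref{TH3}}

Conditions (S), (N) and (R) hold, with $H=\R^d$. By Theorem \ref{TH2} and Lemma \ref{LS}(c), the density is smooth if and only if $\Phi_1(re_k)/\log r\to\infty$ for every $k$. Fix $k$, and write $y_j(s)=v_{s,j}(re_k)$ and $\gamma_j=\gamma_{jk}$. For suitable constants $m_j>0$, equation \eqref{ric} reads
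\[
y_j'=-m_jy_j^{\alpha_j}+b_jy_j+\sum_{i:\,j\to i}b_{ij}y_i.
\]
The components outside $I_k$ solve a closed system with zero initial value, so they vanish. For $j\in I_k$ the definition of $\gamma_j$ gives
\begin{equation}\label{gam}
\alpha_j\gamma_j\ge\gamma_j+1,\qquad\alpha_j\gamma_j\ge\gamma_i\quad\text{if }j\to i\text{ and }i\in I_k.
\end{equation}
We show that there is $\eta>0$ such that, for large $r$ and $j\in I_k$,
\begin{equation}\label{prof}
y_j(s)\lesssim s^{-\gamma_j}\quad\text{on }(0,1],\qquad y_j(s)\gtrsim s^{-\gamma_j}\quad\text{on }[r^{-\eta},1].
\end{equation}

By \eqref{gam}, the functions $Ls^{-\gamma_j}$, $j\in I_k$, form a strict supersolution on $(0,1]$ if $L$ is large. They exceed $y_j$ near $s=0$, and the off-diagonal coefficients are nonnegative. The upper bound follows by comparison.

For the lower bound we use two scalar estimates. If $0\le s<s+h\le1$, $R>0$ and $j\to i$, then
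\begin{align}
y_j(s)\ge R\quad&\Longrightarrow\quad y_j(s+h)\gtrsim R\wedge h^{-1/(\alpha_j-1)},\label{sc1}\\
y_i\ge R\text{ on }[s,s+h]\quad&\Longrightarrow\quad y_j(s+h)\gtrsim(hR)\wedge R^{1/\alpha_j}.\label{sc2}
\end{align}
Indeed, $f(s)=e^{|b_j|s}y_j(s)$ satisfies $f'\ge-m_jf^{\alpha_j}$, which gives \eqref{sc1}. In the second case it satisfies $f'\ge b_{ij}R-m_jf^{\alpha_j}$, so $f'\ge b_{ij}R/2$ whenever $f^{\alpha_j}\le b_{ij}R/(2m_j)$. This gives \eqref{sc2}.

Suppose that $y_i(s)\ge R\ge1$ and $j\to i$. With $h=R^{1-\alpha_i}$, these estimates yield $y_j(s+h)\gtrsim R^{2-\alpha_i}\wedge R^{1/\alpha_j}$. Starting from $y_k(0)=r$, we conclude by induction that there is $\eta'>0$ such that each $y_j$, $j\in I_k$, exceeds $r^{\eta'}$ at some time before $r^{-\eta'}$. Then \eqref{sc1} gives, for a smaller $\eta>0$,
\[
y_j(s)\gtrsim s^{-1/(\alpha_j-1)},\qquad s\in[r^{-\eta},1],\ \ j\in I_k.
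\]
This proves the lower bound in \eqref{prof} at the last vertex of a path attaining the maximum in $\gamma_{jk}$. We now move backwards along the path. Each of its arrows $l\to i$ satisfies $\gamma_i=\alpha_l\gamma_l$. If the bound holds for $i$, then \eqref{sc2} on $[s/2,s]$ and \eqref{gam} give
\[
y_l(s)\gtrsim s^{1-\alpha_l\gamma_l}\wedge s^{-\gamma_l}=s^{-\gamma_l},\qquad s\in[2r^{-\eta},1].
\]
After decreasing $\eta$ finitely many times we obtain \eqref{prof}.

Let $\Psi(s)$ be the integrand in \eqref{test}. By \eqref{prof}, (L1) and the bound $|y(s)|\lesssim r$,
\[
\int_{r^{-\eta}}^1\Psi(s)\,ds\lesssim\Phi_1(re_k)\lesssim1+\int_{1/r}^1\Psi(s)\,ds.
\]
Dividing by $\log r$ proves the theorem. \qed

\section{Some examples}

\begin{Example}
Consider the anisotropic stable JCIR process, and suppose that $1+\psi(re_j)\asymp r^{\vartheta_j}$ as $r\to\infty$, where $\vartheta_j\in[0,1]$. By Theorem \ref{TH3}, the density is smooth if and only if
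\[
\max_{j\in I_k}\vartheta_j\gamma_{jk}>1\qquad\text{for every }k.
\]
It therefore suffices that $\beta_1>0$ and that every type can be reached from type $1$.

The interaction can also lower the threshold. Let $d=2$, with immigration into type $1$ only. If $1\to2$ is the only arrow, the criterion is $\vartheta_1>\alpha_1-1$. If both arrows are present, it becomes
\[
\vartheta_1>\min\{\alpha_1-1,\ \alpha_1(\alpha_2-1)\}.
\]
\end{Example}

\begin{Example}
Let $d=2$, $\beta_1,\beta_2>0$, $c_1>0$ and $c_2=0$, and let $\mu_2(\{z_2>h\})\asymp h^{-\alpha}$ as $h\downarrow0$, where $\alpha\in(1,2)$. The remaining parameters are arbitrary. By Corollary \ref{COR}(a), the density has $L^1$-regularity of order exactly $\beta_1/c_1$ in the first variable and of infinite order in the second.
\end{Example}

\begin{Example}
Let $Y$ be a one-type CBI process with $c=0$, $\beta>0$ and $\mu(dz)=z^{-1-\alpha}e^{-z}dz$, where $\alpha\in(0,2)$. Then $X(t)=(Y(t),\int_0^tY(s)ds)$ is a two-type CBI process whose second type carries no noise. Conditions (N) and (R) hold with $H=\R e_1$. By \eqref{low} at time $t/2$, each negative moment of $Y(s)$ is bounded for $s\in[t/2,t]$. By Jensen's inequality, $X_2(t)$ also has all negative moments. Theorem \ref{TH2} shows that $Y(t)$ and its time integral have a smooth joint density.
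\end{Example}

\end{document}
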